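\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newtheorem{exa}{Example}[section]
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\QQ}{\mathbf Q}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathcal B}
\newcommand{\dd}{\mathrm d}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}

\title{Integration by parts formula and shift Harnack inequality\\
without uniform integrability estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of F.-Y. Wang's integration by parts formula and
shift Harnack inequalities for degenerate stochastic Hamiltonian systems.
The inequality $\log R\le R-1$ allows one to differentiate the logarithm
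of the Girsanov density instead of the density itself, and for this
It\^o's isometry is enough. No entropy bound or uniform integrability
estimate is needed. As a by-product, the moment condition on the drift is
weakened: when the gradient of the drift is locally bounded, the formula
holds whenever its weight is integrable.
\end{abstract}

\section{Introduction}

Let $\xi(t)$ be a diffusion on a linear space, and let
$P_Tf=\E f(\xi(T))$. Bismut's formula \cite{B} describes the dependence
of the law of $\xi(T)$ on the starting point. Its regularity in the
terminal point is described by an integration by parts formula of
Driver's type \cite{D},
\begin{equation}\label{ibp}
P_T(\nabla_ef)=\E\{f(\xi(T))N\},
\end{equation}
and by the shift Harnack inequality
\begin{equation}\label{sh}
|P_Tf|^p\le C\,P_T\{|f|^p(e+\cdot)\},\qquad p>1,
\end{equation}
where the random variable $N$ and the constant $C$ do not depend on $f$.

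Wang \cite{W} introduced \eqref{sh} and obtained both statements from one
construction. A deterministic path $\Theta$ joining $0$ to $e$ is chosen
so that $\xi+\eps\Theta$ solves the original equation after a Girsanov
transformation, with density $R_\eps$. H\"older's inequality at $\eps=1$
gives \eqref{sh}, and differentiation at $\eps=0$ gives \eqref{ibp}. The
main theorem, \cite[Theorem~3.1]{W}, carries this out for stochastic
Hamiltonian systems, whose noise is degenerate and whose drift need not be
globally Lipschitz.

The work in that proof lies in two limits. First, $R_\eps$ must have mean
one. This is shown in \cite[Lemma~3.2]{W} by bounding the entropy of the
stopped densities through a moment estimate under the changed measures.
Second, $(R_\eps-1)/\eps$ must converge in $L^1$. This is stated in
\cite{W} as a consequence of the moment condition. It needs an argument,
since that condition supplies no exponential moments. For the parallel
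Bismut formula, Guillin and Wang \cite[Section~2]{GW} give the details:
they use the entropy bound again, uniformly in $\eps$, to obtain an
$L\log^{1/2}L$ estimate for the difference quotients.

Other methods are available under other hypotheses. Wang and Zhang
\cite[Section~2]{WZ} derive a formula of type \eqref{ibp} by Malliavin
calculus, assuming exponential integrability of the gradient of the drift;
their weight involves the inverse Jacobian of the flow. Altschuler and
Chewi \cite{AC} prove \eqref{sh} with sharp constants by an
information-theoretic argument, for elliptic equations with Lipschitz
drift. For singular drifts see \cite{HL}.

Our proof avoids both estimates above. For $f\ge0$ we have
\[
\E f(\xi(T))=\E\{R_\eps f(\xi(T)+\eps e)\}
\ge\E\{(1+\log R_\eps)f(\xi(T)+\eps e)\},
\]
with equality at $\eps=0$. Formula \eqref{ibp} is the first-order
condition at this maximum. The last expression contains no exponential,
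and It\^o's isometry gives its derivative. The equality on the left
follows from monotone convergence, once the \emph{shifted} process is
stopped on leaving a ball.

The path $\Theta$ and the densities $R_\eps$ are Wang's. The stopping
argument is the classical link between nonexplosion and the martingale
property; see \cite[Section~3.7]{M} and \cite{R}. What we add is the
passage to $\log R_\eps$, which is in the spirit of Scheff\'e's lemma
\cite{S}: a sign and a known mean take the place of a dominating function.
No result of the papers above is used. Besides It\^o's isometry, we need
strong uniqueness for locally Lipschitz equations, and Girsanov's theorem
in its simplest form \cite[Section~3.5]{KS}: if $W$ is a Brownian motion
and $v$ is bounded and progressively measurable, then
$\exp[-\int_0^T\langle v,\dd W\rangle-\frac12\int_0^T|v|^2\dd t]\,\PP$ is a
probability under which $W+\int_0^\cdot v\,\dd t$ is a Brownian motion on
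$[0,T]$.

Section~\ref{s2} contains the general statement, which includes
\cite[Theorem~2.1]{W}. Section~\ref{s3} proves \cite[Theorem~3.1]{W} in
full. Section~\ref{s4}, which is not needed for that proof, removes the
moment condition.

\section{A general result}\label{s2}

Let $E$ be a Banach space and $\B_b(E)$ the set of bounded Borel functions
on it. Fix an $E$-valued random variable $\zeta$. We say that a random
variable $R\ge0$ \emph{compensates the shift} $v\in E$ if
\begin{equation}\label{comp}
\E\{Rf(\zeta+v)\}=\E f(\zeta),\qquad f\in\B_b(E).
\end{equation}
In particular $\E R=1$. In the language of \cite{W}, a coupling by change
of measure whose marginal processes end at $\zeta$ and $\zeta+v$ provides
such an $R$.

\begin{theorem}\label{T2}
Let $e\in E$.
\begin{enumerate}
\item[(1)] If $R$ compensates the shift $e$, then for $f\in\B_b(E)$,
\begin{align*}
|\E f(\zeta)|^p&\le\E\{|f|^p(\zeta+e)\}\,(\E R^{p/(p-1)})^{p-1},&&p>1,\\
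\E\log f(\zeta)&\le\log\E f(\zeta+e)+\E(R\log R),&&f>0.
\end{align*}
\item[(2)] For $\eps\in(0,1]$, let $R_\eps$ compensate the shift $\eps e$,
and let $K_\eps\le R_\eps-1$ be a random variable. If
$-K_\eps/\eps\to N$ in $L^1(\PP)$ as $\eps\downarrow0$ and $\E N=0$, then
\[
\E(\nabla_ef)(\zeta)=\E\{f(\zeta)N\},\qquad f,\nabla_ef\in\B_b(E).
\]
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The first inequality is H\"older's, applied to \eqref{comp}. For the
second, put $c=\E f(\zeta+e)$. Taking $s=f(\zeta+e)/(cR)$ in
$\log s\le s-1$ gives
\[
R\log f(\zeta+e)\le R\log R+R\log c+f(\zeta+e)/c-R,
\]
which is also true where $R=0$. Now take expectations, noting that
\eqref{comp} extends to $\log f$ by monotone convergence.

(2) If $f\ge0$, then by \eqref{comp},
\[
\E\,\frac{f(\zeta+\eps e)-f(\zeta)}\eps
=\E\Big\{f(\zeta+\eps e)\frac{1-R_\eps}\eps\Big\}
\le\E\Big\{f(\zeta+\eps e)\frac{-K_\eps}\eps\Big\}.
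\]
Since $|f(\zeta+\eps e)-f(\zeta)|\le\eps\|\nabla_ef\|_\infty$, we may let
$\eps\downarrow0$ to get $\E(\nabla_ef)(\zeta)\le\E\{f(\zeta)N\}$. For
general $f$, apply this to $\|f\|_\infty+f$ and $\|f\|_\infty-f$, and use
$\E N=0$.
\end{proof}

The choice $K_\eps=R_\eps-1$, for which $\E N=0$ is automatic, gives
\cite[Theorem~2.1(2)]{W}. We shall take $K_\eps=\log R_\eps$.

\section{Stochastic Hamiltonian systems}\label{s3}

Let $m\ge0$, $d\ge1$, and let $\xi=(X,Y)$ be the strong solution in
$\R^m\times\R^d$, starting from $(x,y)$, of
\begin{equation}\label{sde}
\begin{cases}
\dd X(t)=\{AX(t)+BY(t)\}\,\dd t,\\
\dd Y(t)=Z(t,X(t),Y(t))\,\dd t+\sigma(t)\,\dd W(t).
\end{cases}
\end{equation}
Here $W$ is a $d$-dimensional Brownian motion, and $A$ and $B$ are
$m\times m$ and $m\times d$ matrices. The coefficients $Z$ and $\sigma$
are measurable, each $Z(t,\cdot)$ is $C^1$, and each $\sigma(t)$ is
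invertible, with $\|\sigma(\cdot)^{-1}\|$ locally bounded. We assume
Kalman's condition, which is void if $m=0$:
\begin{equation}\label{H}\tag{H}
\operatorname{Rank}[B,AB,\dots,A^kB]=m\quad\text{for some }0\le k\le m-1.
\end{equation}

Fix $T>0$, and write $P_Tf=\E f(\xi(T))$. We denote by $\|\gamma\|_T$ the
uniform norm of a path on $[0,T]$, and by $B(z;r)$ the ball with centre
$z$ and radius $r$. Let $\phi,\psi\in C^1([0,T])$ satisfy $\phi>0$ on
$(0,T)$ and
\begin{equation}\label{pp}
\phi(0)=\phi(T)=\psi(0)=0,\qquad\psi(T)=1,\qquad
\int_0^T\psi(t)\ee^{(T-t)A}B\,\dd t=0.
\end{equation}
The matrix
$Q_\phi=\int_0^T\phi(t)\ee^{(T-t)A}BB^*\ee^{(T-t)A^*}\dd t$ is invertible.
Indeed, $\langle Q_\phi v,v\rangle=0$ forces $B^*\ee^{sA^*}v=0$ on
$[0,T]$, hence $B^*(A^*)^jv=0$ for all $j\ge0$, and then $v=0$ by
\eqref{H}. For $e=(e_1,e_2)\in\R^{m+d}$, set
\[
h(t)=\phi(t)B^*\ee^{(T-t)A^*}Q_\phi^{-1}e_1+\psi(t)e_2,\qquad
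\Theta(t)=\Big(\int_0^t\ee^{(t-s)A}Bh(s)\,\dd s,\ h(t)\Big).
\]
By \eqref{pp}, $\Theta(0)=0$ and $\Theta(T)=e$. Finally, for
$\eps\in(0,1]$ and $t\in[0,T]$, put
\begin{align*}
u(t)&=\sigma(t)^{-1}\{h'(t)-\nabla_{\Theta(t)}Z(t,\cdot)(\xi(t))\},\\
u_\eps(t)&=\sigma(t)^{-1}\{\eps h'(t)+Z(t,\xi(t))
-Z(t,\xi(t)+\eps\Theta(t))\},\\
N(t)&=\int_0^t\langle u,\dd W\rangle,\qquad
R_\eps(t)=\exp\Big[-\int_0^t\langle u_\eps,\dd W\rangle
-\frac12\int_0^t|u_\eps|^2\,\dd s\Big],
\end{align*}
and abbreviate $N=N(T)$, $R_\eps=R_\eps(T)$, $R=R_1$.

\begin{theorem}[{Wang \cite[Theorem~3.1]{W}}]\label{T3}
Assume \eqref{H}, that $\xi$ is nonexplosive, and that
\begin{equation}\label{mom}
\sup_{t\in[0,T]}\E\Big\{\sup_{B(\xi(t);r)}|\nabla Z(t,\cdot)|^2\Big\}
<\infty,\qquad r>0.
\end{equation}
\begin{enumerate}
\item[(1)] For every $f\in C_b^1(\R^{m+d})$,
\[
P_T(\nabla_ef)=\E\{f(\xi(T))N\}.
\]
\item[(2)] For every $f\in\B_b(\R^{m+d})$,
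\begin{align*}
|P_Tf|^p&\le P_T\{|f|^p(e+\cdot)\}\,(\E R^{p/(p-1)})^{p-1},&&p>1,\\
P_T\log f&\le\log P_T\{f(e+\cdot)\}+\E(R\log R),&&f>0.
\end{align*}
\end{enumerate}
\end{theorem}

\begin{proof}
Choose $a$ with $\PP(\|\xi\|_T<a)\ge\frac12$. On this event
$B(\xi(t);a+n)\supset B(0;n)$ for all $t\le T$, so \eqref{mom} implies
\begin{equation}\label{loc}
\sup_{t\in[0,T]}\ \sup_{B(0;n)}|\nabla Z(t,\cdot)|<\infty,\qquad n\ge1.
\end{equation}
Lemma~\ref{L} below therefore applies. As $\Theta(T)=e$, it shows that
$R_\eps$ compensates the shift $\eps e$ of $\zeta=\xi(T)$. Thus (2)
follows from Theorem~\ref{T2}(1).

As $\eps\downarrow0$ we have $u_\eps/\eps\to u$ pointwise. By the mean
value inequality, with $r=\|\Theta\|_T+1$,
\begin{equation}\label{dom}
\frac{|u_\eps(t)|}\eps\le\|\sigma(t)^{-1}\|
\Big\{|h'(t)|+|\Theta(t)|\sup_{B(\xi(t);r)}|\nabla Z(t,\cdot)|\Big\}.
\end{equation}
The right side lies in $L^2(\dd t\times\PP)$ by \eqref{mom}, so
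$u_\eps/\eps\to u$ in that space. By It\^o's isometry,
\begin{equation}\label{log}
-\frac{\log R_\eps}\eps
=\int_0^T\Big\langle\frac{u_\eps}\eps,\dd W\Big\rangle
+\frac\eps2\int_0^T\Big|\frac{u_\eps}\eps\Big|^2\dd t
\longrightarrow N\quad\text{in }L^1(\PP),
\end{equation}
and $\E N=0$. Theorem~\ref{T2}(2) with $K_\eps=\log R_\eps$ gives (1).
\end{proof}

\begin{lem}\label{L}
If $\xi$ is nonexplosive and \eqref{loc} holds, then
\[
\E\{R_\eps F(\xi+\eps\Theta)\}=\E F(\xi)
\]
for all $\eps\in(0,1]$ and $F\in\B_b(C([0,T];\R^{m+d}))$.
\end{lem}

\begin{proof}
We may assume $F\ge0$. The first component of $\Theta$ satisfies
$\Theta_1'=A\Theta_1+Bh$. Hence $\eta=\xi+\eps\Theta$ starts from $(x,y)$
and solves \eqref{sde} with $\dd W+u_\eps\,\dd t$ in place of $\dd W$.

For $n>|(x,y)|$, let $\tau=T\wedge\inf\{t:|\eta(t)|\ge n\}$. By
\eqref{loc}, $u_\eps1_{[0,\tau]}$ is bounded, so
$\widetilde W=W+\int_0^{\cdot\wedge\tau}u_\eps\,\dd t$ is a Brownian motion
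under $\QQ=R_\eps(\tau)\PP$. Let $\widetilde\xi$ be the strong solution of
\eqref{sde} from $(x,y)$ driven by $\widetilde W$. Its law under $\QQ$ is
that of $\xi$ under $\PP$.

On $[0,\tau]$ the processes $\eta$ and $\widetilde\xi$ solve the same
equation, so they agree there by \eqref{loc} and Gronwall's lemma. The
events $\{\|\eta\|_T<n\}$ and $\{\|\widetilde\xi\|_T<n\}$ thus coincide,
and on them $\tau=T$. Consequently
\[
\E\{R_\eps F(\eta)1_{\{\|\eta\|_T<n\}}\}
=\E_\QQ\{F(\widetilde\xi)1_{\{\|\widetilde\xi\|_T<n\}}\}
=\E\{F(\xi)1_{\{\|\xi\|_T<n\}}\}.
\]
Let $n\to\infty$ and use monotone convergence on both sides.
\end{proof}

\begin{rem}
The differentiability of $R_\eps$ in $L^1$, on which the proof in \cite{W}
rests, was not used above. It does follow at once. The variable
$R_\eps-1-\log R_\eps$ is nonnegative and $\E R_\eps=1$, so
\[
\E|R_\eps-1-\log R_\eps|=-\E\log R_\eps
=\frac12\,\E\int_0^T|u_\eps|^2\dd t=O(\eps^2).
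\]
Together with \eqref{log}, this gives $(1-R_\eps)/\eps\to N$ in
$L^1(\PP)$.
\end{rem}

\section{Systems without the moment condition}\label{s4}

We keep the notation of Section~\ref{s3}. Taking $f=1$ shows that
Theorem~\ref{T3}(1) makes sense only if $N$ is integrable. With a cutoff,
the same argument shows that this is also sufficient.

\begin{theorem}\label{T4}
Assume \eqref{H}, \eqref{loc} and that $\xi$ is nonexplosive. Then
assertion (2) of Theorem~\ref{T3} holds, and assertion (1) holds provided
$\E|N|<\infty$.
\end{theorem}

\begin{proof}
The proof of (2) used only Lemma~\ref{L}. For (1), let
$0\le f\in C_b^1(\R^{m+d})$ and $n>|(x,y)|$, and set
\begin{gather*}
\chi(\gamma)=(1-\|\gamma\|_T/n)^+,\qquad
F(\gamma)=\chi(\gamma)f(\gamma(T)),\\
\tau=T\wedge\inf\{t:|\xi(t)|\ge n+\|\Theta\|_T\}.
\end{gather*}
For $\eps\in[0,1]$ we have $F(\xi+\eps\Theta)=0$ unless $\tau=T$. On
$[0,\tau]$ the right side of \eqref{dom} is bounded, so
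$-\eps^{-1}\log R_\eps(\tau)\to N(\tau)$ in $L^1(\PP)$ as in \eqref{log}.
By Lemma~\ref{L},
\begin{align*}
\E\,\frac{F(\xi+\eps\Theta)-F(\xi)}\eps
&=\E\Big\{F(\xi+\eps\Theta)\frac{1-R_\eps(\tau)}\eps\Big\}\\
&\le\E\Big\{F(\xi+\eps\Theta)\frac{-\log R_\eps(\tau)}\eps\Big\}
\longrightarrow\E\{F(\xi)N\}.
\end{align*}
Since $\chi$ is $1/n$-Lipschitz, this yields
\[
\E\{\chi(\xi)(\nabla_ef)(\xi(T))\}-\frac{\|f\|_\infty\|\Theta\|_T}n
\le\E\{\chi(\xi)f(\xi(T))N\}.
\]
Letting $n\to\infty$, we get $P_T(\nabla_ef)\le\E\{f(\xi(T))N\}$ by
dominated convergence. Replacing $e$ by $-e$ changes the sign of both
sides, so equality holds. Every $f\in C_b^1(\R^{m+d})$ is a difference of
two nonnegative functions in this class, which completes the proof.
\end{proof}

\begin{exa}
Let $m=0$, $d=1$, $\sigma=1$ and $Z(t,\cdot)=g$. Here $g'$ is the sum over
$k\ge1$ of triangular spikes centred at $k$, of height $\ee^{k^4}$ and
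width $\ee^{-5k^4}$. Then $g$ is bounded and $g'\in L^4(\R)$. Since
$|Y(T)-y-W(T)|\le T\|g\|_\infty$, for $r>1+T\|g\|_\infty$ we have
\[
\E\sup_{B(Y(T);r)}|g'|^2
\ge\sup_{k\ge1}\ee^{2k^4}\PP(|y+W(T)-k|<1)=\infty,
\]
so \eqref{mom} fails. On the other hand, by Girsanov's theorem the law of
$Y$ on $[0,T]$ has a square integrable density with respect to that of
$y+W$. Therefore
\[
\E|g'(Y(t))|^2\le C\{\E|g'(y+W(t))|^4\}^{1/2}\le C't^{-1/4},
\qquad 0<t\le T.
\]
Hence $N\in L^2(\PP)$, and Theorem~\ref{T4} applies.
\end{exa}

\end{document}
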